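\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wR}{w_{\mathcal R}}
\newcommand{\wN}{w_{\mathcal N}}

\begin{document}

\title{A short proof of an eigenvalue estimate for two dimensional Schr\"odinger operators with potentials generated by Ahlfors regular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the plane, the role of the Cwikel--Lieb--Rozenblum inequality is played by estimates that combine weighted integrals of the potential with its $L\log L$ norms. M.~Karuhanga obtained such an estimate for potentials $V\mu$, where $\mu$ is an Ahlfors regular measure of dimension $\alpha\in(0,2]$. We give a short self-contained proof of his theorem, including its explicit constants. At each point we compare a function with its mean over a circle whose radius is determined by the value of $V$ at that point. The Cauchy--Schwarz inequality controls the difference, and the mean is given by a Hilbert--Schmidt operator. No capacities, exponential Sobolev embeddings, extension operators or Besicovitch coverings are needed.
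\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\mu$ be a positive Radon measure on $\R^2$ and let $V\ge0$ be a Borel function. The Schr\"odinger operator $-\Delta-V\mu$ corresponds to the quadratic form
\begin{align*}
\mathcal E_{V\mu}[w]&:=\int_{\R^2}|\nabla w|^2\,dx-\int_{\R^2}V|w|^2\,d\mu,\\
\operatorname{Dom}(\mathcal E_{V\mu})&:=W^1_2(\R^2)\cap L^2(\R^2,V\,d\mu).
\end{align*}
Its Morse index $N_-(\mathcal E_{V\mu})$ is the supremum of the dimensions of the subspaces on which the form is negative definite. When the form generates a self-adjoint operator with discrete negative spectrum, the index counts the negative eigenvalues with multiplicities.

In dimension $n\ge3$, the Cwikel--Lieb--Rozenblum inequality bounds the number of negative eigenvalues of $-\Delta-V$ by $C_n\int V^{n/2}dx$. For $n=2$ it fails, and one needs both a logarithmic weight and a norm stronger than that of $L^1$. The main theorem of Karuhanga's thesis \cite[Theorem 3.2.1]{K} is an estimate of this kind for Ahlfors regular $\mu$. It covers ordinary potentials, potentials on curves and potentials on fractals at once. Our purpose is to give an elementary proof of it; the statement is Theorem \ref{main} below.

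\subsection{Structure of the paper}

The rest of this section fixes the notation and reduces the theorem to two inequalities. Section \ref{sec2} discusses earlier work and contains three short lemmas and a one-dimensional estimate. The theorem is stated and proved in Section \ref{sec3}.

\subsection{Ahlfors regular measures and Orlicz norms}

We write $B(x,r)$ for the closed disc with centre $x$ and radius $r$, and $\|\cdot\|$ for the norm of $L^2(\R^2,dx)$. Let $d\in(0,\infty]$ be the diameter of $\supp\mu$. Throughout, $\mu$ is \emph{Ahlfors regular} of dimension $\alpha\in(0,2]$, that is, for some $c_0,c_1>0$,
\begin{equation}\label{ahl}
c_0r^\alpha\le\mu(B(x,r))\le c_1r^\alpha,\qquad x\in\supp\mu,\quad 0<r\le d .
\end{equation}
The upper bound persists for $r>d$. Hence $\mu(B(y,r))\le c_1(2r)^\alpha\le 4c_1r^\alpha$ for all $y\in\R^2$ and $r>0$. In particular, $\mu$ has no atoms.

Let $\mathcal A(t)=e^t-1-t$ and $\mathcal B(t)=(1+t)\ln(1+t)-t$. Solomyak's averaged $L\log L$ norm \cite{Sol} on a set $E$ of finite measure is
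\begin{equation}\label{av}
\|V\|^{\rm(av)}_{\mathcal B,E,\mu}:=\sup\left\{\left|\int_EVg\,d\mu\right|:\ \int_E\mathcal A(|g|)\,d\mu\le\mu(E)\right\}.
\end{equation}
Nothing about Orlicz spaces beyond this definition will be used.

For $w\in W^1_2(\R^2)$, let $M_sw(x)$ be the mean of $w$ over the circle $|y-x|=s$. In integrals with respect to $\mu$, the value of $w$ at $x$ means
\begin{equation}\label{value}
w(x)=\lim_{s\to0}M_sw(x).
\end{equation}
This is the usual precise representative. Lemma \ref{near} shows that the limit exists $\mu$-almost everywhere.

\subsection{The variational approach to the problem}

By a \emph{condition} we mean the vanishing of a linear functional. If $m$ conditions on $w$ imply $\mathcal E_{V\mu}[w]\ge0$, then $N_-(\mathcal E_{V\mu})\le m$, because every subspace of dimension greater than $m$ contains a non-zero function satisfying them.

As in \cite{BL,Sol,Sh,K}, we split $w\in W^1_2(\R^2)$ into its radial and non-radial parts,
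\[
\wR(x):=M_{|x|}w(0),\qquad \wN:=w-\wR .
\]
Expansion in a Fourier series in the polar angle gives
\begin{equation}\label{split}
\|\nabla w\|^2=\|\nabla\wR\|^2+\|\nabla\wN\|^2,\qquad
\int_{\R^2}\frac{|\wN|^2}{|x|^2}\,dx\le\|\nabla\wN\|^2 .
\end{equation}
Since $|w|^2\le\frac32|\wR|^2+3|\wN|^2$, we have $\mathcal E_{V\mu}[w]\ge0$ as soon as
\begin{align}
\int_{\R^2}V|\wR|^2\,d\mu&\le\tfrac23\|\nabla\wR\|^2,\label{rad}\\
\int_{\R^2}V|\wN|^2\,d\mu&\le\tfrac13\|\nabla\wN\|^2.\label{nonrad}
\end{align}
So the task is to count the conditions needed for these two inequalities.

\section{Review of known results and auxiliary results}\label{sec2}

\subsection{Review of known results}

Estimates in terms of the norms \eqref{av} go back to M.~Solomyak \cite{Sol}. A.~Grigor'yan and N.~Nadirashvili \cite{GN} obtained an estimate with $L^p$ norms from which the small terms can be omitted. E.~Shargorodsky \cite{Sh} combined these two features and proved Theorem \ref{main} for the Lebesgue measure. The general case is due to Karuhanga \cite{K}. The journal version, by Karuhanga and Shargorodsky \cite[Theorem 3.1]{KS}, also allows measures with bounded support.

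The proofs in \cite{K,KS} follow Solomyak's scheme. An exponential trace inequality, derived from Maz'ya's capacitary criterion, gives an estimate on a square. The averaged norm over a suitably oriented square is shown to depend continuously on its size. Besicovitch's lemma then yields a covering by squares carrying equal shares of the norm, and an extension operator passes to annuli. The higher dimensional results of G.~Rozenblum and Shargorodsky \cite{RS} and of F.~Sukochev and D.~Zanin \cite{SZ} use the same scheme.

Our proof rests instead on M.~Cwikel's idea \cite{Cw} of splitting an operator into a bounded part and a Hilbert--Schmidt part according to the size of the potential; see also \cite{HHRV,HKRV}. The closest work in method is that of S.~Liu and X.~Zhang \cite{LZ}. They prove the $L\log L$ estimate on classical and quantum tori, without coverings or Sobolev embeddings, by splitting into a finite rank part, a bounded part and a Hilbert--Schmidt part. Their argument uses the Fourier basis and concerns potentials that are functions, not singular measures. For singular measures in the subcritical case, a direct Fourier analytic argument has been given by N.~Bez, K.~M.~Rogers and S.~Toyoshima \cite{BRT}.

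We use the same three parts as \cite{LZ}, but construct them from circular means. This matters when $\alpha<2$. To resolve the scale $k^{-1/\alpha}$ takes about $k^{2/\alpha}$ Fourier modes, but only $O(k)$ circles centred in $\supp\mu$. Cutting a potential kernel at a radius that depends on the point is a device of L.~I.~Hedberg \cite{He}. The logarithmic bound in Lemma \ref{far} is familiar from circle averages of the Gaussian free field \cite{DS}.

\subsection{Auxiliary results}

\begin{lemma}\label{HS}
Let $T$ be an operator between Hilbert spaces whose squared Hilbert--Schmidt norm is at most $A$, and let $k\in\mathbb N$. Then at most $k-1$ conditions on $f$ ensure that $\|Tf\|^2\le Ak^{-1}\|f\|^2$.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ of $T^*T$ have sum at most $A$, so $\lambda_k\le A/k$. Take $f$ orthogonal to the first $k-1$ eigenvectors.
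\end{proof}

Let $K_s(y):=y/(2\pi|y|^2)$ for $|y|>s$ and $K_s(y):=0$ for $|y|\le s$. For compactly supported $u\in W^1_2(\R^2)$,
\begin{equation}\label{mean}
M_su(x)=\int_{\R^2}K_s(x-y)\cdot\nabla u(y)\,dy .
\end{equation}
For smooth $u$ this follows by integrating along the rays from $x$, and in general by approximation.

\begin{lemma}\label{near}
For every $u\in W^1_2(\R^2)$, the limit \eqref{value} exists $\mu$-almost everywhere. For every $r>0$ and every Borel function $s:\R^2\to(0,r]$,
\begin{equation}\label{neareq}
\int_{\R^2}\frac{|u(x)-M_{s(x)}u(x)|^2}{s(x)^{\alpha/2}}\,d\mu(x)\le\frac{8c_1}{\pi\alpha}\,r^{\alpha/2}\|\nabla u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $P(x):=\frac1{2\pi}\int_{B(x,s(x))}|\nabla u(y)|\,|x-y|^{-1}dy$. Since
\[
\int_{B(x,s)}|x-y|^{\alpha/2-2}\,dy=\frac{4\pi}{\alpha}\,s^{\alpha/2},
\]
the Cauchy--Schwarz inequality gives
\[
\frac{P(x)^2}{s(x)^{\alpha/2}}\le\frac1{\pi\alpha}\int_{B(x,r)}\frac{|\nabla u(y)|^2}{|x-y|^{\alpha/2}}\,dy .
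\]
For every $y\in\R^2$, the layer cake formula gives
\[
\int_{B(y,r)}\frac{d\mu(x)}{|x-y|^{\alpha/2}}\le4c_1\int_0^\infty\min\{r^\alpha,t^{-2}\}\,dt=8c_1r^{\alpha/2}.
\]
By Fubini's theorem, $\int P^2s^{-\alpha/2}d\mu$ is therefore bounded by the right-hand side of \eqref{neareq}. In particular, $P<\infty$ $\mu$-almost everywhere. At any point where $P(x)<\infty$, apply \eqref{mean} to $u$ times a cut-off function equal to $1$ near $B(x,r)$. This shows that $M_tu(x)$ converges as $t\to0$ and that $|u(x)-M_{s(x)}u(x)|\le P(x)$.
\end{proof}

\begin{lemma}\label{far}
If $|x-z|\le r$ and $0<s\le r$, then
\[
\int_{\R^2}|K_s(x-y)-K_{2r}(z-y)|^2\,dy\le1+\ln\frac rs .
\]
\end{lemma}

\begin{proof}
On $B(z,2r)\subseteq B(x,3r)$ the second kernel vanishes, so this disc contributes at most $\frac1{2\pi}\ln\frac{3r}s$. Outside it, $|x-y|\ge\frac12|z-y|>s$, and
\[
|K_s(x-y)-K_{2r}(z-y)|=\frac{|x-z|}{2\pi|x-y|\,|z-y|}\le\frac r{\pi|z-y|^2}.
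\]
So the exterior contributes at most $\frac1{4\pi}$.
\end{proof}

\subsection{An estimate for one-dimensional Schr\"odinger operators}

Let $I_0:=[-1,1]$, and let $I_n:=[2^{n-1},2^n]$ and $I_{-n}:=-I_n$ for $n>0$. For a positive Borel measure $\nu$ on $\R$, put
\begin{equation}\label{Gnu}
G_0:=\nu(I_0),\qquad G_n:=\int_{I_n}|t|\,d\nu(t),\quad n\ne0 .
\end{equation}
Estimates of the following type originate in \cite{BS}; see also \cite{Sh} and \cite[\S2.2.1]{K}.

\begin{lemma}\label{oned}
Suppose that $m:=1+4\sum_{G_n>1/4}\sqrt{G_n}$ is finite. Then at most $m$ conditions on a locally absolutely continuous function $v$ with $v'\in L^2(\R)$ ensure that
\[
\int_\R|v|^2\,d\nu\le4\int_\R|v'|^2\,dt .
\]
\end{lemma}

\begin{proof}
The first condition is $v(0)=0$. By the Cauchy--Schwarz inequality, it gives $|v(t)|^2\le2\sqrt t\int_0^t\sqrt s\,|v'(s)|^2ds$ for $t>0$. Hence
\[
\int_{I_n\cap[0,\infty)}|v|^2\,d\nu\le2^{(3-n)/2}\,G_n\int_0^{2^n}\sqrt s\,|v'(s)|^2\,ds,\qquad n\ge0 .
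\]
For every $s>0$ we have $\sqrt s\sum_{2^n\ge s}2^{(3-n)/2}\le2^{3/2}/(1-2^{-1/2})=4+4\sqrt2$. The negative half-line is treated in the same way, so
\begin{equation}\label{small}
\sum_{G_n\le1/4}\int_{I_n}|v|^2\,d\nu\le(1+\sqrt2)\int_\R|v'|^2\,dt .
\end{equation}

Now let $G_n>1/4$ and put $k:=\lceil\sqrt{G_n}\,\rceil$. Divide $I_n$ into $k$ equal intervals and require $v$ to vanish at their midpoints. For $t\in I_n$, the value $v(t)$ is then the integral of $v'$ from the nearest midpoint to $t$. This integral operator from $L^2(I_n)$ to $L^2(I_n,\nu)$ has squared Hilbert--Schmidt norm at most $|I_n|\nu(I_n)/(2k)\le G_n/k$. By Lemma \ref{HS}, at most $k-1$ further conditions give
\[
\int_{I_n}|v|^2\,d\nu\le\frac{G_n}{k^2}\int_{I_n}|v'|^2\,dt\le\int_{I_n}|v'|^2\,dt .
\]
We have spent at most $2k-1<2\sqrt{G_n}+1<4\sqrt{G_n}$ conditions on $I_n$. Sum over these $n$, add \eqref{small}, and note that $2+\sqrt2<4$.
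\end{proof}

\section{Statement and proof of the main result}\label{sec3}

As in \cite{K}, the origin is placed in $\supp\mu$. Put
\begin{equation}\label{G}
G_0:=\int_{\ln|x|\in I_0}V\,d\mu,\qquad
G_n:=\int_{\ln|x|\in I_n}\bigl|\ln|x|\bigr|\,V\,d\mu,\quad n\ne0 .
\end{equation}
Let $q:=(2c_1/c_0)^{1/\alpha}$. If $d=\infty$, which is the setting of \cite{K}, put $R_n:=q^n$ for $n\in\mathbb Z$. If $d<\infty$, put $R_n:=dq^n$ and use only the radii with $n\le0$; up to numbering, this is the choice made in \cite{KS}. Let
\[
Q_n:=\{x\in\R^2:\ R_{n-1}\le|x|\le R_n\},\qquad
\mathcal D_n:=\|V\|^{\rm(av)}_{\mathcal B,Q_n,\mu}.
\]
In both cases the annuli $Q_n$ cover $\supp\mu\setminus\{0\}$, and \eqref{ahl} gives
\begin{equation}\label{mass}
\mu(Q_n)\ge c_0R_n^\alpha-c_1R_{n-1}^\alpha=\tfrac12c_0R_n^\alpha .
\end{equation}

\begin{theorem}[\cite{K,KS}]\label{main}
Let $\mu$ be Ahlfors regular of dimension $\alpha\in(0,2]$, with $0\in\supp\mu$. There are constants $C,c>0$, depending only on $\alpha$ and $c_1/c_0$, such that
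\begin{equation}\label{maineq}
N_-(\mathcal E_{V\mu})\le1+4\sum_{G_n>1/4}\sqrt{G_n}+C\sum_{\mathcal D_n>c}\mathcal D_n,\qquad\forall V\ge0 .
\end{equation}
\end{theorem}

The main step is an estimate on one annulus. The constants $C_1,\dots,C_4$ below depend only on $\alpha$ and $c_1/c_0$.

\begin{lemma}\label{local}
Let $\mathcal D_n<\infty$ and $k\in\mathbb N$. Then at most $C_1(k-1)$ conditions on a function $u\in W^1_2(\R^2)$ supported in $\{|x|<2R_n\}$ ensure that
\[
\int_{Q_n}V|u|^2\,d\mu\le C_2\,\frac{\mathcal D_n}k\,\|\nabla u\|^2 .
\]
\end{lemma}

\begin{proof}
We drop the index $n$. Since $\mathcal A(1)<1$, the choice $g=1$ in \eqref{av} gives $\int_QV\,d\mu\le\mathcal D$. We may thus assume that $\mathcal D>0$ and that $V$ is finite. Put $\lambda:=\mathcal D/\mu(Q)$. The function $g=\ln(1+V/\lambda)$ is admissible in \eqref{av} too, because $\mathcal A(g)\le V/\lambda$. So
\begin{equation}\label{two}
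\int_QV\,d\mu\le\mathcal D,\qquad\int_QV\ln\Bigl(1+\frac V\lambda\Bigr)d\mu\le\mathcal D .
\end{equation}
We choose the radii
\[
r:=Rk^{-1/\alpha},\qquad s(x):=r\Bigl(1+\frac{V(x)}\lambda\Bigr)^{-2/\alpha}.
\]

\emph{The bounded part.} We have $V\le\lambda r^{\alpha/2}s^{-\alpha/2}$, and \eqref{mass} gives $\lambda r^\alpha\le2\mathcal D/(c_0k)$. By Lemma \ref{near},
\begin{equation}\label{part1}
\int_QV(x)\,|u(x)-M_{s(x)}u(x)|^2\,d\mu(x)\le\frac{16c_1}{\pi\alpha c_0}\,\frac{\mathcal D}k\,\|\nabla u\|^2 .
\end{equation}

\emph{The finite rank part.} Let $Z$ be a maximal subset of $B(0,R)\cap\supp\mu$ that contains $0$ and whose points are more than $r$ apart. The discs $B(z,r/2)$, $z\in Z$, are disjoint and lie in $B(0,3R/2)$. Hence \eqref{ahl} gives $\operatorname{card}Z\le9(c_1/c_0)k$. We impose the conditions
\begin{equation}\label{cond}
M_{2r}u(z)=0,\qquad z\in Z .
\end{equation}
If $k=1$, then $r=R$ and $Z=\{0\}$, so \eqref{cond} holds automatically. If $k\ge2$, there are at most $18(c_1/c_0)(k-1)$ conditions.

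\emph{The Hilbert--Schmidt part.} Enumerate $Z$. For $x\in Q\cap\supp\mu$, let $z(x)$ be the first point of $Z$ with $|x-z(x)|\le r$; it exists by maximality. By \eqref{mean} and \eqref{cond}, $M_{s(x)}u(x)=(T\nabla u)(x)$, where
\[
Tf(x):=\int_{\R^2}\bigl(K_{s(x)}(x-y)-K_{2r}(z(x)-y)\bigr)\cdot f(y)\,dy .
\]
By Lemma \ref{far} and \eqref{two}, the squared Hilbert--Schmidt norm of the operator $T:L^2(\R^2;\mathbb C^2)\to L^2(Q,V\,d\mu)$ is at most
\[
\int_QV\Bigl(1+\frac2\alpha\ln\Bigl(1+\frac V\lambda\Bigr)\Bigr)d\mu\le\Bigl(1+\frac2\alpha\Bigr)\mathcal D .
\]
By Lemma \ref{HS}, at most $k-1$ further conditions on $u$ give
\begin{equation}\label{part2}
\int_QV(x)\,|M_{s(x)}u(x)|^2\,d\mu(x)\le\Bigl(1+\frac2\alpha\Bigr)\frac{\mathcal D}k\,\|\nabla u\|^2 .
\end{equation}
The lemma follows from \eqref{part1} and \eqref{part2}, with $C_1=19c_1/c_0$ and $C_2=2+4/\alpha+32c_1/(\pi\alpha c_0)$.
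\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the right-hand side of \eqref{maineq} is finite, with $C$ and $c$ as chosen below.

\emph{The radial part.} Write $\wR(x)=v(\ln|x|)$ and let $\nu$ be the image of $V\mu$ under $x\mapsto\ln|x|$. Then \eqref{Gnu} agrees with \eqref{G}, and
\[
\int_{\R^2}V|\wR|^2\,d\mu=\int_\R|v|^2\,d\nu,\qquad\|\nabla\wR\|^2=2\pi\int_\R|v'|^2\,dt .
\]
Since $4<\frac23\cdot2\pi$, Lemma \ref{oned} yields \eqref{rad} under at most $1+4\sum_{G_n>1/4}\sqrt{G_n}$ conditions.

\emph{The non-radial part.} Fix $\chi\in C_0^\infty\bigl((\frac1{2q},2)\bigr)$ equal to $1$ near $[\frac1q,1]$, and put $u_n(x):=\chi(|x|/R_n)\,\wN(x)$. Then $u_n=\wN$ near $Q_n$. The supports of the cut-off functions have bounded overlap, and their gradients are bounded by a constant times $1/|x|$. So the second formula in \eqref{split} gives
\[
\sum_n\|\nabla u_n\|^2\le C_3\|\nabla\wN\|^2 .
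\]
Put $C_4:=3C_2C_3$ and apply Lemma \ref{local} to each $u_n$ with $k=\max\{1,\lceil C_4\mathcal D_n\rceil\}$. This takes no conditions if $\mathcal D_n\le1/C_4$, and at most $C_1C_4\mathcal D_n$ conditions otherwise. Under these conditions,
\[
\int_{\R^2}V|\wN|^2\,d\mu\le\sum_n\int_{Q_n}V|u_n|^2\,d\mu\le\frac1{3C_3}\sum_n\|\nabla u_n\|^2\le\frac13\|\nabla\wN\|^2,
\]
which is \eqref{nonrad}.

Since $v$ and $u_n$ depend linearly on $w$, all the conditions are conditions on $w$. Adding the two counts gives \eqref{maineq} with $c=1/C_4$ and $C=C_1C_4$.
\end{proof}

\begin{remark}
The same proof allows one to replace the first sum in \eqref{maineq}, together with its factor $4$, by $3\sum_{G_n>1/2}\sqrt{G_n}$, with different $C$ and $c$. Indeed, with the threshold $1/2$ the proof of Lemma \ref{oned} gives the constant $3+2\sqrt2$, and $2\lceil\sqrt G\,\rceil-1\le3\sqrt G$ for $G>1/2$. Now use $|w|^2\le\frac{16}{15}|\wR|^2+16|\wN|^2$ and $\frac{16}{15}(3+2\sqrt2)<2\pi$, and take $C_4=16C_2C_3$.
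\end{remark}

\end{document}
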